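\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\bp}{\boldsymbol{\psi}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf A Short Proof of Soliton Scattering for the\\
Schr\"odinger Equation Coupled to a Particle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
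\maketitle

\begin{abstract}
We give a short proof, under the original hypotheses, of the theorem of Komech and
Kopylova on scattering of solitons for a Schr\"odinger field coupled to a classical
particle. The acceleration of the particle satisfies a linear Volterra equation, which we
invert by the Paley--Wiener theorem. We obtain the stated rates $|t|^{-3/2}$ for the
position and $|t|^{-1/2}$ for the field. For the velocity we obtain the rate $|t|^{-3/2}$
and show that it is optimal, so the rate $|t|^{-2}$ in the original statement is false.
\end{abstract}

\section{Introduction}

This paper concerns the long time behaviour of a classical particle interacting with a
Schr\"odinger field. Komech and Kopylova \cite{KK} proved that a solution starting near a
soliton splits, in the energy norm, into a soliton and a free wave. Here we prove this by a
shorter and more elementary method.

The field $\psi(x,t)\in\C$, $x\in\R^3$, and the position $q(t)\in\R^3$ obey
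\begin{equation}\label{S}
 i\dot\psi=(-\Delta+m^2)\psi+\rho(x-q),\qquad
 \ddot q=\Re\int\psi(x,t)\,\nabla\overline\rho(x-q)\,dx,
\end{equation}
with $m>0$. For each $a\in\R^3$ and $|v|<2m$ there is a soliton
$\psi=\psi_v(x-vt-a)$, $q=vt+a$. The asymptotics in question are
\[
 q(t)\sim v_\pm t+a_\pm,\qquad
 \psi(x,t)\sim\psi_{v_\pm}(x-v_\pm t-a_\pm)+W_0(t)\bp_\pm,\qquad t\to\pm\infty,
\]
where $W_0(t)=e^{-it(-\Delta+m^2)}$. As in \cite{KK}, the complex function $\rho$ satisfies
\begin{equation}\label{ro}
 (1+|x|)^\beta\partial^\gamma\rho\in L^2(\R^3),\quad|\gamma|\le2,
 \qquad\text{for some }\beta>3/2,
\end{equation}
and the Wiener condition
\begin{equation}\label{W}
 \hat\rho(k):=(2\pi)^{-3/2}\int e^{-ik\cdot x}\rho(x)\,dx\ne0,\qquad k\in\R^3.
\end{equation}
Neither smallness nor symmetry of $\rho$ is assumed.

The proof in \cite{KK} is the only earlier one known to us. It follows \cite{BP,IKV} and
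uses a symplectic projection onto the solitary manifold, modulation equations, and the
resolvent of the linearized system, with expansions at the thresholds and at zero.

We start instead from the device of Imaikin, Komech and Spohn \cite{IKS}: subtract the
soliton that has the current position and velocity of the particle. They used it for a weakly
coupled wave field, and it reappears in \cite[Section 11]{KK} once the decay is known.
Equations with memory for the particle alone are also used for a particle in a Bose gas
\cite{FGS,FG,L}. In particular, Fr\"ohlich and Gang \cite{FG} derive the analogue of our
equation \eqref{V} and treat it at weak coupling. For the same Bose gas model, asymptotic
stability without weak coupling was proved in \cite{EFGSS} for radial potentials satisfying
\eqref{W}. Inverting a Volterra equation by the Paley--Wiener theorem, after a sign
condition on the imaginary axis, is familiar from Landau damping; see e.g.\ \cite{FHR}.

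Our argument differs from \cite{KK} in three respects.

i) The only unknown to be estimated is the acceleration $\ddot q\in\R^3$. It vanishes on
every soliton, so there are no secular modes to project out.

ii) The free dispersive estimate is translation invariant. Hence the Volterra kernel decays
along every trajectory, and one only has to compare it with a convolution kernel in $L^1$.
The spectral analysis reduces to Lemma \ref{det}.

iii) The convergence of $q(t)-v_\pm t$ follows from two elementary identities.

\begin{remark}\label{rates}
Theorem 2.1 of \cite{KK} (we refer to the arXiv version) states that
\[
 \dot q=v_\pm+\cO(|t|^{-2}),\qquad q=v_\pm t+a_\pm+\cO(|t|^{-3/2}).
\]
The proof there gives the weaker remainders $\cO(|t|^{-3/2})$ and $\cO(|t|^{-1})$; see
\cite[(11.3), (11.5)]{KK}. The rate $|t|^{-2}$ is obtained there only for a modulation
parameter. Sections \ref{sV}--\ref{sA} below recover the asymptotics that \cite{KK} actually
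derives. Section \ref{sR} proves the stated rate for $q$. The stated rate for $\dot q$ is
false, as Section \ref{sO} shows. This is the only assertion of the original theorem that we
do not prove, and we replace it by the optimal one.
\end{remark}

\section{Main Results}

\subsection{Existence of Dynamics}

We write $(\varphi,\chi)=\int\varphi\overline\chi\,dx$,
$\langle\varphi,\chi\rangle=\Re(\varphi,\chi)$ and $D=-i\nabla$, so that $e^{ib\cdot D}$ is
the translation $\varphi\mapsto\varphi(\cdot+b)$. The unit matrix is $E$. Let $H^s_\beta$ be
the space with the norm
$\|\varphi\|_{s,\beta}=\sum_{|\gamma|\le s}\|(1+|x|)^\beta\partial^\gamma\varphi\|_{L^2}$,
and let $X=L^1\cap L^2$. Since $\beta>3/2$, we have $H^0_\beta\subset X$. The states
$Y=(\psi,q,p)$, where $p=\dot q$, belong to
\[
 \cE=H^1\oplus\R^3\oplus\R^3\qquad\text{or}\qquad
 \cE_\beta=H^1_\beta\oplus\R^3\oplus\R^3 .
\]

\begin{prop}
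For each $Y_0=(\psi_0,q_0,p_0)\in\cE$ the system \eqref{S} has a unique solution
$Y\in C(\R,\cE)$ with $Y(0)=Y_0$.
\end{prop}
\begin{proof}
The coupling terms are locally Lipschitz on $\cE$ because $\rho\in H^2$. So the contraction
principle applies to the Duhamel form of \eqref{S}. The bounds
$\|\psi(t)\|_{H^1}\le\|\psi_0\|_{H^1}+|t|\,\|\rho\|_{H^1}$ and
$|\ddot q|\le\|\psi\|_{L^2}\|\nabla\rho\|_{L^2}$ exclude blow-up.
\end{proof}

\subsection{Solitary Manifold and Main Result}

For $v\in V:=\{v\in\R^3:|v|<2m\}$ the operator $\La_v=-\Delta+m^2-v\cdot D$ has the symbol
\[
 \om_v(k)=|k-v/2|^2+\mu_v,\qquad\mu_v=m^2-|v|^2/4>0 .
\]
Put $\psi_v=-\La_v^{-1}\rho$. By Parseval's identity $(\psi_v,\nabla\rho)$ is purely
imaginary, so
\begin{equation}\label{force}
 \langle\psi_v,\nabla\rho\rangle=0 .
\end{equation}
Thus $(\psi_v(x-vt-a),vt+a)$ solves \eqref{S}. The solitary manifold $\cS$ consists of the
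states $S_{a,v}=(\psi_v(\cdot-a),a,v)$ with $a\in\R^3$ and $v\in V$.

The operator $\La_v^{-1}$ is the convolution with
$e^{iv\cdot x/2-\sqrt{\mu_v}|x|}/(4\pi|x|)$. This kernel and its gradient are integrable
with the weight $(1+|x|)^\beta$. Hence $\La_v^{-1}:H^s_\beta\to H^{s+1}_\beta$ is bounded,
locally uniformly in $v$. By the resolvent identity,
\begin{equation}\label{g}
 \psi_v\quad\text{and}\quad g_v:=-\nabla_v\psi_v=D\La_v^{-2}\rho
 \qquad\text{depend smoothly on $v\in V$ in }H^3_\beta .
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{ro} and \eqref{W}, and let $\overline p<2m$. There is $d_*>0$ such that, if
\begin{equation}\label{close}
 |p_0|\le\overline p,\qquad\operatorname{dist}_{\cE_\beta}(Y_0,\cS)<d_*,
\end{equation}
then for some $v_\pm\in V$, $a_\pm\in\R^3$ and $\bp_\pm\in H^1$ we have, as $t\to\pm\infty$,
\begin{gather}
 \dot q(t)=v_\pm+\cO(|t|^{-3/2}),\qquad q(t)=v_\pm t+a_\pm+\cO(|t|^{-3/2}),\label{nas}\\
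 \psi(t)=\psi_{v_\pm}(\cdot-v_\pm t-a_\pm)+W_0(t)\bp_\pm+r_\pm(t),\qquad
 \|r_\pm(t)\|_{H^1}=\cO(|t|^{-1/2}).\label{nasf}
\end{gather}
\end{theorem}

\begin{prop}\label{sharp}
Assume \eqref{ro} and \eqref{W}, and let $v_0\in V\setminus\{0\}$. There are initial states
arbitrarily close to $S_{0,v_0}$ in $\cE_\beta$ for which
$\limsup_{t\to+\infty}t^{3/2}|\dot q(t)-v_+|>0$.
\end{prop}

The pair $(\overline\psi(x,-t),q(-t))$ solves \eqref{S} with $\overline\rho$ in place of
$\rho$, and this transformation preserves all the hypotheses. So we consider only $t\ge0$.

\section{Integral Equation for the Acceleration}\label{sV}

Write $v(t)=\dot q(t)$ and $\al(t)=\ddot q(t)$. As long as $v(t)\in V$, set
\[
 u(y,t)=\psi(y+q(t),t)-\psi_{v(t)}(y).
\]
By \eqref{S}, \eqref{force} and $\La_v\psi_v=-\rho$,
\begin{equation}\label{u}
 \dot u=-i\La_{v}u+\al\cdot g_{v},\qquad\al=\langle u,\nabla\rho\rangle ,
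\end{equation}
where the first equation holds in $H^{-1}$. Therefore
\begin{equation}\label{Duh}
 u(t)=U(t,0)u(0)+\int_0^tU(t,s)\,\al(s)\cdot g_{v(s)}\,ds,\qquad
 U(t,s)=W_0(t-s)e^{i(q(t)-q(s))\cdot D}.
\end{equation}
The group $W_0(t)$ is unitary in $L^2$, and its kernel has modulus $(4\pi|t|)^{-3/2}$. Since
the norm of $X$ is translation invariant, for every trajectory $q$ we have
\begin{equation}\label{disp}
 |(U(t,s)\varphi,\chi)|\le C(1+t-s)^{-3/2}\|\varphi\|_X\|\chi\|_X,\qquad t\ge s.
\end{equation}
In particular, this bound holds for $e^{-i(t-s)\La_w}$ with any constant $w\in V$.

Inserting \eqref{Duh} into the second equation of \eqref{u}, we obtain the Volterra equation
\begin{equation}\label{V}
 \al+\cK\al=f,\qquad(\cK\al)(t):=\int_0^tK(t,s)\al(s)\,ds,
\end{equation}
where $f(t)=\langle U(t,0)u(0),\nabla\rho\rangle$ and
$K_{jl}(t,s)=-\langle U(t,s)g_{v(s),l},\partial_j\rho\rangle$. While $v$ stays in a compact
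subset of $V$, \eqref{disp} gives
\begin{equation}\label{Kf}
 |K(t,s)|\le C(1+t-s)^{-3/2},\qquad|f(t)|\le C\|u(0)\|_X(1+t)^{-3/2}.
\end{equation}

\section{The Frozen Equation}

For a constant velocity $w\in V$ the kernel is $K(t,s)=K_w(t-s)$, where by Parseval's identity
\[
 K_w(t)=\int k\otimes k\,\frac{\sin(t\om_w(k))}{\om_w(k)^2}\,|\hat\rho(k)|^2\,dk .
\]
By \eqref{Kf}, $K_w\in L^1(0,\infty)$. Hence
$\tilde K_w(\lambda)=\int_0^\infty e^{-\lambda t}K_w(t)\,dt$ is continuous for
$\Re\lambda\ge0$. The next lemma takes the place of \cite[Sections 13--16]{KK}. The Wiener
condition enters through the Plemelj formula, as it does there.

\begin{lemma}\label{det}
The matrix $E+\tilde K_w(\lambda)$ is invertible for $\Re\lambda\ge0$.
\end{lemma}
\begin{proof}
Let $c\in\C^3$ be a unit vector and $\Phi(\lambda)=\overline c\cdot\tilde K_w(\lambda)c$.
It is enough to show that $\Phi\ne-1$. For $\lambda=\ve+i\nu$ with $\ve>0$, polar coordinates
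centred at $w/2$ give
\[
 \Phi(\lambda)=\int\frac{|k\cdot c|^2|\hat\rho(k)|^2\,dk}{\om_w(\om_w^2+\lambda^2)}
 =\int_{\mu_w}^\infty\frac{\sigma(\om)\,d\om}{\om^2-\nu^2+\ve^2+2i\ve\nu}.
\]
Here $\sigma$ is continuous and integrable. It is strictly positive on $(\mu_w,\infty)$ by
\eqref{W}, because $k\cdot c$ cannot vanish on a whole sphere.

If $|\nu|\le\mu_w$, the denominator has positive real part. So $\Re\Phi\ge0$, and this
persists at $\ve=0$. If $|\nu|>\mu_w$, then $\Im\Phi\ne0$ for $\ve>0$, and
$\Im\Phi\to-\pi\sigma(|\nu|)/(2\nu)\ne0$ as $\ve\to0$.
\end{proof}

We use one classical result, the half-line version of Wiener's lemma.

\begin{theorem}[Paley--Wiener \cite{PW}; {\cite[Chapter 2, Theorem 4.1]{GLS}}]
Let $A\in L^1(0,\infty)$ be a square matrix function with $\det(E+\tilde A(\lambda))\ne0$ for
$\Re\lambda\ge0$. Then there is $R\in L^1(0,\infty)$ such that $R+A*R=R+R*A=A$, where
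$(A*R)(t)=\int_0^tA(t-s)R(s)\,ds$.
\end{theorem}

Thus there is $R_w\in L^1(0,\infty)$ such that, on any interval $[0,T]$,
\begin{equation}\label{res}
 x+K_w*x=y\quad\Longrightarrow\quad x=y-R_w*y .
\end{equation}

\section{Decay of the Acceleration}

\begin{lemma}\label{apriori}
For each $w\in V$ there are $\delta\in(0,2m-|w|)$ and $C>0$, independent of $T$ and of the
solution, with the following property. If $|v(t)-w|\le\delta$ on $[0,T]$, then
\begin{equation}\label{al}
 \|\al\|_{L^1(0,T)}\le C\|f\|_{L^1(0,T)},\qquad
 |\al(t)|\le C\|u(0)\|_X(1+t)^{-3/2},\quad0\le t\le T .
\end{equation}
\end{lemma}
\begin{proof}
{\it Step i)} We have $U(t,s)=e^{-i(t-s)\La_w}e^{ib\cdot D}$ with $|b|\le\delta(t-s)$. For
small $\delta$, \eqref{g} gives $\|e^{ib\cdot D}g_{v(s)}-g_w\|_{L^2}\le C\delta(1+t-s)$.
Together with \eqref{Kf}, this yields
\[
 |K(t,s)-K_w(t-s)|\le e_\delta(t-s),\qquad
 e_\delta(\tau):=C\min\{\delta(1+\tau),(1+\tau)^{-3/2}\}.
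\]
By dominated convergence we can fix $\delta$ so that
$(1+\|R_w\|_{L^1})\|e_\delta\|_{L^1}\le1/2$. Let $x$ be continuous on $[0,T]$ and
$y=x+\cK x$. By \eqref{res} and Young's inequality,
$\|x\|_{L^p}\le(1+\|R_w\|_{L^1})(\|y\|_{L^p}+\|e_\delta\|_{L^1}\|x\|_{L^p})$. Hence
\begin{equation}\label{Lp}
 \|x\|_{L^p(0,T)}\le C\|x+\cK x\|_{L^p(0,T)},\qquad p=1,\infty .
\end{equation}
The case $p=1$ is the first bound in \eqref{al}. With $d:=\|u(0)\|_X$, it gives
$\|\al\|_{L^1}\le Cd$.

{\it Step ii)} Put $\zeta(t)=(1+t)^{3/2}$ and $M=\max_{[0,T]}\zeta|\al|$. By \eqref{V},
\[
 \zeta\al+\cK(\zeta\al)=\zeta f-\int_0^t(\zeta(t)-\zeta(s))K(t,s)\al(s)\,ds .
\]
Since $\zeta(t)-\zeta(s)\le\frac32(t-s)\big[(t-s)^{1/2}+(1+s)^{1/2}\big]$ and
$(1+s)^{1/2}|\al(s)|\le M^{1/3}|\al(s)|^{2/3}$, the last integral is bounded by
\[
 C\|\al\|_{L^1}+CM^{1/3}\int_0^t(1+t-s)^{-1/2}|\al(s)|^{2/3}ds\le Cd+CM^{1/3}d^{2/3}.
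\]
Here we used H\"older's inequality with exponents $3$ and $3/2$. Now \eqref{Lp} with
$p=\infty$ gives $M\le C(d+M^{1/3}d^{2/3})$, whence $M\le Cd$.
\end{proof}

\begin{prop}\label{decay}
If $d_*$ in \eqref{close} is small enough, then $v(t)$ stays in a compact subset of $V$ for
all $t\ge0$. Moreover, with a constant that may depend on the solution,
\begin{equation}\label{loc}
 |\al(t)|\le C(1+t)^{-3/2},\qquad
 |(u(t),\chi)|+|(\nabla u(t),\chi)|\le C(1+t)^{-3/2}\|\chi\|_X .
\end{equation}
\end{prop}
\begin{proof}
Choose $S_{a,v'}$ within distance $d_*$ of $Y_0$. Then $|q_0-a|+|p_0-v'|\le Cd_*$, and
\eqref{g} gives
\[
 \|u(0)\|_X\le\|\psi_0-\psi_{v'}(\cdot-a)\|_X
 +\|\psi_{v'}(\cdot-a)-\psi_{p_0}(\cdot-q_0)\|_X\le Cd_* ,
\]
uniformly in $a$ and in $|p_0|\le\overline p$. Also $u(0)\in H^1_\beta$.

Cover the ball $|p|\le\overline p$ by finitely many balls $|p-w|<\delta(w)/2$, with
$\delta(w)$ from Lemma \ref{apriori}, and take one that contains $p_0$. As long as
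$|v-w|\le\delta(w)$, the lemma gives $|v(t)-p_0|\le\|\al\|_{L^1}\le Cd_*$. For small $d_*$
this is less than $\delta(w)/4$. By continuity, $|v-w|<\delta(w)$ and \eqref{al} hold for all
times. The bounds for $u$ and $\nabla u$ follow from \eqref{Duh}, \eqref{disp} and
\begin{equation}\label{conv}
 \int_0^t(1+t-s)^{-3/2}(1+s)^{-3/2}ds\le C(1+t)^{-3/2}.\qedhere
\end{equation}
\end{proof}

\section{Soliton Asymptotics}\label{sA}

From now on constants may depend on the solution. Since $\al$ is integrable, $v(t)$ has a
limit $v_+\in V$.

\medskip\noindent{\bf Asymptotics for the particle.}
The total momentum of a soliton and its Jacobian matrix are
\[
 P(v)=v+\frac12\int\frac{k\,|\hat\rho|^2}{\om_v^2}\,dk,\qquad
 P'(v)=E+\int\frac{k\otimes k\,|\hat\rho|^2}{\om_v^3}\,dk\ge E .
\]
Since $V$ is convex, $|P(v)-P(v_+)|\ge|v-v_+|$. Define vectors $\Pi(t)$, $\Theta(t)$, $F(t)$ by
\[
 \Pi=\langle u,\La_vg_v\rangle,\qquad\Theta=\langle iu,g_v\rangle,\qquad
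 F=\langle u,D(\al\cdot g_v)\rangle .
\]
By \eqref{loc}, $\Pi$ and $\Theta$ are $\cO(t^{-3/2})$, and $F=\cO(t^{-3})$. We differentiate
with the help of \eqref{u}, noting that $\La_vg_v=-D\psi_v$, that $i\La_v^2g_v=\nabla\rho$,
and that $(g_{v,l},g_{v,j})$ is real:
\begin{align*}
 \dot\Pi&=\langle u,\nabla\rho\rangle+\langle\al\cdot g_v,\La_vg_v\rangle+F
   =P'(v)\al+F,\\
 \dot\Theta&=\langle\La_vu,g_v\rangle+\langle i\al\cdot g_v,g_v\rangle
   +\langle iu,(\al\cdot\nabla_v)g_v\rangle=\Pi+\cO(t^{-3}).
\end{align*}
The first identity expresses conservation of momentum. Integrating it over $[t,\infty)$ gives
\begin{equation}\label{mom}
 P(v(t))-P(v_+)=\Pi(t)+\int_t^\infty F\,ds .
\end{equation}
Hence $v(t)-v_+=\cO(t^{-3/2})$, which is the first formula in \eqref{nas}. Taylor's formula
and the second identity now turn \eqref{mom} into
\[
 P'(v_+)(v(t)-v_+)=\dot\Theta(t)+\int_t^\infty F\,ds+\cO(t^{-3}).
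\]
So $q(t)-v_+t$ has a limit $a_+$, and $b(t):=q(t)-v_+t-a_+$ satisfies
\begin{equation}\label{b}
 P'(v_+)\,b(t)=-\int_t^\infty\!\!\int_s^\infty F(\tau)\,d\tau\,ds+\cO(t^{-3/2}).
\end{equation}
In particular, $b(t)=\cO(t^{-1})$.

\medskip\noindent{\bf Asymptotics for the field.}
Here we argue as in \cite{IKS,KK}. By \eqref{Duh},
\[
 W_0(-t)\big[\psi(t)-\psi_{v(t)}(\cdot-q(t))\big]
 =e^{-iq_0\cdot D}u(0)+\int_0^tW_0(-s)e^{-iq(s)\cdot D}\al(s)\cdot g_{v(s)}\,ds .
\]
The integrand is $\cO(s^{-3/2})$ in $H^1$. So the right side tends to some $\bp_+\in H^1$ at
the rate $t^{-1/2}$. Replacing $\psi_{v(t)}(\cdot-q(t))$ by $\psi_{v_+}(\cdot-v_+t-a_+)$
costs $\cO(t^{-1})$ in $H^1$. This proves \eqref{nasf}.

\section{Refined Asymptotics for the Position}\label{sR}

It remains to improve the bound $b(t)=\cO(t^{-1})$ to $\cO(t^{-3/2})$. By \eqref{b}, the
following estimate completes the proof of Theorem \ref{main}.

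\begin{prop}\label{flux}
$\int_T^\infty F\,dt=\cO(T^{-5/2})$ as $T\to\infty$.
\end{prop}

We write $\La,\om,\mu,g$ for $\La_v,\om_v,\mu_v,g_v$ at $v=v_+$. Put $k_+=v_+/2$ and
$\kappa=D-k_+$, so that $\La=\kappa^2+\mu$. The group $e^{-it\La}$ is the convolution with
\begin{equation}\label{ker}
 \Gamma_t(x)=(4\pi it)^{-3/2}e^{-i\mu t+ik_+\cdot x+i|x|^2/4t}.
\end{equation}
In the frame of the limiting soliton, the field $z(t)=e^{-ib(t)\cdot D}u(t)$ satisfies
\begin{equation}\label{z}
 \dot z=-i\La z+S,\qquad S=e^{-ib\cdot D}\al\cdot g_v,\qquad z(0)\in H^1_\beta .
\end{equation}
Since $|b|+|v-v_+|=\cO(t^{-1})$, it follows from \eqref{ro}, \eqref{g} and \eqref{loc} that
\begin{equation}\label{err}
 \|S-\al\cdot g\|_{2,\beta}+|\al-\langle z,\nabla\rho\rangle|\le C(1+t)^{-5/2}.
\end{equation}

The gain in Proposition \ref{flux} comes from symbols that vanish at $k_+$. The next lemma is
the usual Plancherel proof of Kato smoothing (cf.\ \cite{KY}), carried out in the variable
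$1/t$.

\begin{lemma}\label{smooth}
Let $n$ be a linear combination of $\kappa_1,\kappa_2,\kappa_3$ and $\kappa^2$. Then for
$T\ge0$
\[
 \big\|(n\,e^{-it\La}\varphi,\chi)\big\|_{L^2(T<t<\infty)}
 \le C(1+T)^{-3/2}\|\varphi\|_{1,\beta}\|\chi\|_{1,\beta}.
\]
\end{lemma}
\begin{proof}
The scalar product is bounded by $C\|\varphi\|_{H^1}\|\chi\|_{H^1}$, which handles $t\le1$.
For $n=\kappa^2$, move one factor $\kappa_j$ onto $\varphi$. So it suffices to show, for
Schwartz functions, that $I(t)=(\kappa_je^{-it\La}\varphi,\chi)$ satisfies
\[
 \int_0^\infty t^3|I(t)|^2dt\le C\|\varphi\|_{0,\beta}^2\|\chi\|_{0,\beta}^2 .
\]
Let $G(x)=e^{ik_+\cdot x}\int\varphi(y)\overline{\chi(x+y)}\,dy$. By Young's inequality and
$H^0_\beta\subset L^1$, we have
$\|G\|_{0,\beta}\le C\|\varphi\|_{0,\beta}\|\chi\|_{0,\beta}$. Since
$\kappa_j\Gamma_t=x_j\Gamma_t/(2t)$, the substitutions $\tau=1/(4t)$ and $x=\sqrt s\,\theta$
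give
\[
 \int_0^\infty t^3|I(t)|^2dt
 =C\int_0^\infty\Big|\int_0^\infty e^{i\tau s}\,s\int_{|\theta|=1}
 \theta_jG(\sqrt s\,\theta)\,d\theta\,ds\Big|^2d\tau .
\]
By the Plancherel theorem in $s$ and the Cauchy--Schwarz inequality in $\theta$, this is at
most $C\int|x|^3|G(x)|^2dx\le C\|G\|_{0,\beta}^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flux}]
{\it Step i)} Fix $j$ and put
\[
 n=D_j-\frac{k_{+,j}}{\mu}\La=\kappa_j-\frac{k_{+,j}}{\mu}\kappa^2,\qquad
 N(t)=\frac12\langle nu,u\rangle=\frac12\langle nz,z\rangle .
\]
The operators $U(t,s)$ are unitary and commute with $n$. So \eqref{Duh} and
$\La=\La_v+(v-v_+)\cdot D$ give
\[
 \dot N=\langle u,n(\al\cdot g_v)\rangle
 =F_j-\frac{k_{+,j}}{\mu}\,\al\cdot\Pi+\cO(t^{-9/2}).
\]
By \eqref{mom}, $\Pi=P'(v_+)(v-v_+)+\cO(t^{-2})$. Hence $\al\cdot\Pi$ is the derivative of
$\frac12(v-v_+)\cdot P'(v_+)(v-v_+)$ up to $\cO(t^{-7/2})$, and
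$\int_T^\infty\al\cdot\Pi\,dt=\cO(T^{-5/2})$. It therefore suffices to prove that
$N(\infty)-N(T)=\cO(T^{-5/2})$.

By \eqref{z}, $e^{it\La}z(T+t)\to z(T)+\eta$ in $H^1$ as $t\to\infty$, where
$\eta=\int_0^\infty e^{it\La}S(T+t)\,dt$. Thus
\begin{equation}\label{N}
 N(\infty)-N(T)=\langle nz(T),\eta\rangle+\tfrac12\langle n\eta,\eta\rangle .
\end{equation}
Below, $T\ge1$ and $\al_T(t)=\al(T+t)$, so that $\|\al_T\|_{L^2(0,\infty)}\le CT^{-1}$.

{\it Step ii)} Consider the free wave
\[
 Z(t):=e^{-it\La}z(T)=e^{-i(t+T)\La}z(0)+\int_0^Te^{-i(t+T-s)\La}S(s)\,ds,\qquad t\ge0 .
\]
Apply \eqref{disp} and Lemma \ref{smooth} to each term, and use Minkowski's inequality and
\eqref{conv}. We obtain
\begin{equation}\label{Z}
 |(Z(t),\chi)|\le C(T+t)^{-3/2}\|\chi\|_X,\qquad
 \|(nZ,\chi)\|_{L^2(0,\infty)}\le CT^{-3/2}\|\chi\|_{1,\beta},
\end{equation}
and the second bound also holds with $\kappa^2$ in place of $n$. With \eqref{err}, this
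controls the first term of \eqref{N}:
\[
 \langle nz(T),\eta\rangle=\int_0^\infty\langle nZ(t),S(T+t)\rangle\,dt
 =\int_0^\infty\al_T\cdot\langle nZ,g\rangle\,dt+\cO(T^{-3})=\cO(T^{-5/2}).
\]

{\it Step iii)} Write $x^\sharp(\nu)=\int_0^\infty e^{i\nu t}x(t)\,dt$ and
$\gamma(\nu)=\min\{1,|\nu-\mu|\}$. We claim that
\begin{equation}\label{conc}
 \|\gamma\,\al_T^\sharp\|_{L^2(0,\infty)}\le CT^{-3/2}.
\end{equation}
Let $\phi(t)=(Z(t),\nabla\rho)$. Duhamel's formula for \eqref{z} from time $T$, together with
\eqref{disp} and \eqref{err}, gives
\[
 \al_T+K_{v_+}*\al_T=\Re\phi+e,\qquad
 \|e\|_{L^2(0,\infty)}\le C\|(T+t)^{-5/2}\|_{L^2(0,\infty)}\le CT^{-2}.
\]
By \eqref{res},
$|\al_T^\sharp(\nu)|\le C\big(|\phi^\sharp(\nu)|+|\phi^\sharp(-\nu)|+|e^\sharp(\nu)|\big)$.
Next, $h:=\dot\phi+i\mu\phi=-i(\kappa^2Z,\nabla\rho)$, so
$|\phi(0)|+\|h\|_{L^2}\le CT^{-3/2}$ by \eqref{Z}. Since
$|\nu-\mu|\,|\phi^\sharp(\nu)|=|\phi(0)+h^\sharp(\nu)|$ and
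$\gamma/|\nu-\mu|\in L^2\cap L^\infty$, we get
$\|\gamma\phi^\sharp\|_{L^2(\R)}\le CT^{-3/2}$. This proves \eqref{conc}, because
$\gamma(\nu)\le\gamma(-\nu)$ for $\nu\ge0$.

{\it Step iv)} By \eqref{err}, $\eta=\eta_0+\cO(T^{-3/2})$ in $H^1$, where
$\hat\eta_0(k)=\al_T^\sharp(\om(k))\cdot\hat g(k)$. Put $r=|k-k_+|$ and
$\nu=\om(k)=\mu+r^2$. Then $dk=\frac r2\,d\nu\,d\theta$ and $|\hat g|\le C(1+r)^{-3}$, and the
symbol of $n$ is at most $Cr(1+r)$ in modulus. Hence, by the Plancherel theorem and
\eqref{conc},
\begin{gather*}
 \|\eta_0\|_{H^1}^2\le C\int_\mu^\infty|\al_T^\sharp|^2d\nu\le CT^{-2},\\
 |\langle n\eta_0,\eta_0\rangle|\le C\int_\mu^\infty\gamma\,|\al_T^\sharp|^2d\nu
 \le CT^{-1}T^{-3/2}.
\end{gather*}
So the second term of \eqref{N} is also $\cO(T^{-5/2})$.
\end{proof}

\section{Optimality of the Rate for the Velocity}\label{sO}

Here we prove Proposition \ref{sharp}, keeping the notation of Section \ref{sR}. The reason
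behind it is that the component of the field with wave vector $k_+$ travels with the particle
and drives an oscillation of amplitude $t^{-3/2}$. The size of this component is
\[
 A=\hat z(k_+,0)+\int_0^\infty e^{i\mu s}\hat S(k_+,s)\,ds .
\]

\noindent{\it Step i)} We find data with $A\ne0$. Take $q_0=0$, $p_0=v_0$ and
$\psi_0=\psi_{v_0}+u_0$, where
\[
 \hat u_0(k)=\ve\,e^{-L|k-v_0/2|^2},\qquad L\ge1 .
\]
For fixed $L$ we have $Y_0\to S_{0,v_0}$ in $\cE_\beta$ as $\ve\to0$. So for small $\ve$,
Theorem \ref{main} applies, and Lemma \ref{apriori} holds with $w=v_0$ for all times. For this
Gaussian, $\|W_0(t)u_0\|_{L^\infty}=2^{-3/2}\ve\,|L+it|^{-3/2}$. Since $\nabla\rho\in L^1$,
the first bound in \eqref{al} gives
\[
 |v_+-v_0|\le\|\al\|_{L^1(0,\infty)}\le C\|f\|_{L^1(0,\infty)}\le C\ve L^{-1/2}.
\]
Also $|\hat z(k_+,0)|=|\hat u_0(k_+)|$ and $|\hat S(k_+,s)|\le C|\al(s)|$. Therefore
\[
 |A|\ge\ve\,e^{-C\ve^2}-C\ve L^{-1/2},
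\]
where the constants in this step do not depend on $\ve$ or $L$. Fix $L$ large. Then $A\ne0$
and $k_+\ne0$ for all sufficiently small $\ve>0$.

\medskip\noindent{\it Step ii)} Suppose that $v(t)-v_+=o(t^{-3/2})$ for such data. By
\eqref{u} and \eqref{loc},
$\dot\al=\langle-i\La_vu+\al\cdot g_v,\nabla\rho\rangle=\cO(t^{-3/2})$. Taylor's formula gives
\[
 |\al(t)|\le\tau^{-1}|v(t+\tau)-v(t)|+C\tau t^{-3/2}\qquad\text{for every }\tau>0 .
\]
Hence $\al(t)=o(t^{-3/2})$. Now write
\[
 (z(t),\nabla\rho)=(e^{-it\La}z(0),\nabla\rho)
 +\int_0^t(e^{-i(t-s)\La}S(s),\nabla\rho)\,ds .
\]
By \eqref{disp}, the part $s>t/2$ of the integral is $o(t^{-3/2})$. For $\varphi,\chi\in X$,
formula \eqref{ker} shows that
\[
 t^{3/2}e^{i\mu t}(e^{-it\La}\varphi,\chi)\to c\,\hat\varphi(k_+)\overline{\hat\chi(k_+)},
 \qquad c=(2\pi)^3(4\pi i)^{-3/2}.
\]
We apply this to the first term and, by dominated convergence, to the part $s<t/2$. With
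\eqref{err}, we arrive at
\[
 t^{3/2}\al(t)=k_+\Re\big[-ic\,A\,\overline{\hat\rho(k_+)}\,e^{-i\mu t}\big]+o(1).
\]
The numbers $A$, $\hat\rho(k_+)$, $\mu$ and the vector $k_+$ are all nonzero, so the right side
does not tend to zero. This contradicts $\al(t)=o(t^{-3/2})$ and proves Proposition
\ref{sharp}.\qed

\end{document}
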